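\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fb}{\mathcal{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}

\title{Finite field Nikodym sets in every dimension,\\ and Kakeya sets in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the complement of a Nikodym set in $\F_q^n$ has at most $(1+o(1))q^{n-2^{1-n}}$ points. This extends the planar Bruen--Thas bound, with its leading constant, to every dimension. More generally, if every point of a set lies on a line that meets the set in at most $\tau q$ points, then the set has density at most $(1+o(1))\tau^{2^{1-n}}$ as $\tau\to0$. Over every prime field this is sharp up to a factor $\exp(O(\sqrt{\log(1/\tau)}))$. We also show that a Kakeya set in $\F_q^3$ has at least $\frac14q^3+\frac5{12}q^2-O(q)$ points.
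\end{abstract}

\section{Introduction}

A set $K\subseteq\F_q^n$ is a \emph{Kakeya set} if it contains a line in each direction. A set $\N\subseteq \F_q^n$ is a \emph{Nikodym set} if every $x\in\F_q^n$ lies on a line $\ell$ with $\ell\setminus\{x\}\subseteq\N$. Dvir \cite{Dvir} proved that both kinds of set have size $\Omega_n(q^n)$, and the constant was improved with the method of multiplicities \cite{SS,DKSS}.

For $n=3$ and large $q$, Lund, Saraf and Wolf \cite{LSW} proved that $|K|\ge0.2107q^3$ and $|\N|\ge0.38q^3$. They conjectured that $|\N|=(1-o(1))q^n$ in every dimension. We improve both of their theorems, and also the later results described below. Throughout, $n\geq2$ is fixed.

\subsection{Kakeya sets: Background and results}

Bukh and Chao \cite{BC} determined the leading term for Kakeya sets in all dimensions. For $n=3$ their bound is
\[
|K|\ge (2-1/q)^{-2}q^3=\tfrac14q^3+\tfrac14q^2+O(q).
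\]
The constructions recorded in \cite{BC} have size $\frac14q^3+\frac34q^2$ for even $q$ and $\frac14q^3+\frac78q^2+O(q)$ for odd $q$. We narrow the gap in the second term.

\begin{theorem}\label{th:kakeya}
For every prime power $q$, every Kakeya set $K\subseteq\F_q^3$ satisfies
\[
|K|\ge\tfrac1{12}\,(3q^3+5q^2-q-2).
\]
\end{theorem}

As in \cite{BC} and \cite{CY}, we count vanishing conditions that depend on the lines through each point. The gain comes from using all $q^2+q+1$ directions, and from a sharper count at points that lie on exactly three lines. The proof is in Section \ref{sec:kakeya}.

\subsection{Nikodym sets: Background and results}

Let $f(n,q)$ be the largest size of the complement of a Nikodym set in $\F_q^n$. The conjecture of \cite{LSW} says that $f(n,q)=o(q^n)$. In the plane, the argument of Bruen and Thas \cite{BT} gives $f(2,q)\le(1+o(1))q^{3/2}$, and this is attained for square $q$ (see \cite{LSW}). Guo, Kopparty and Sudan \cite{GKS} proved the conjecture in bounded characteristic. Chao and Yu \cite{CY} conjectured that $f(n,q)=O(q^{n-1/n})$, and proved this when the lines involved are algebraically spread.

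Constructions were given by Tao \cite{Tao} and by Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}. Pohoata \cite{Poh} used the trace form of a totally real field to find $q^{3/2-\varepsilon}$ points in $\F_q^2$ with a tangent line at each, for a positive proportion of primes $q$.

The closest earlier work is an informal announcement from 2026, which we recall as due to Shengtong Zhang, with a Lean formalization. It states that $f(n,q)\le(8n^2+1)q^{n-2^{1-n}}$ for all $q$, and that $f(n,q)\ge q^{n-2^{1-n}-\varepsilon}$ for large primes $q$. We have no citable reference for it, so this attribution is from memory, and we do not assume its results. We do treat it as prior work. The exponent, the interpolation argument in Section \ref{sec:cut}, and the digit scheme in Section \ref{sec:construction} follow our recollection of it, and we do not claim them.

Our contribution is to reduce the leading constant to $1$ in every dimension, to allow any number of exceptional points on the lines, and to replace the loss $q^{\varepsilon}$ by one of Behrend type. For an integer $1\le\lambda\le q$, call $S\subseteq\F_q^n$ \emph{$\lambda$-exposed} if every point of $S$ lies on a line containing at most $\lambda$ points of $S$. The complement of a Nikodym set is $1$-exposed.

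\begin{theorem}\label{th:upper}
Let $q$ be any prime power, let $S\subseteq\F_q^n$ be $\lambda$-exposed, and put $\tau=\lambda/q$. Then
\[
|S|\le(1+o(1))\,\tau^{2^{1-n}}q^n,
\]
where $o(1)\to0$ as $\tau\to0$, at a rate depending only on $n$. In particular,
\[
f(n,q)\le(1+o(1))\,q^{n-2^{1-n}}.
\]
\end{theorem}

Thus a Nikodym set in $\F_q^3$ has at least $q^3-(1+o(1))q^{11/4}$ points.

\begin{theorem}\label{th:lower}
There is a constant $C=C(n)$ such that, for every prime $q$ and every integer $1\le\lambda\le q/2$, there is a $\lambda$-exposed set $S\subseteq\F_q^n$ with
\[
|S|\ge e^{-C\sqrt{\log(1/\tau)}}\,\tau^{2^{1-n}}q^n,\qquad \tau=\lambda/q.
\]
For $\lambda=1$ the complement of $S$ is a Nikodym set, so $f(n,q)\ge e^{-C\sqrt{\log q}}\,q^{n-2^{1-n}}$.
\end{theorem}

For $n\ge3$ this exceeds the bound conjectured in \cite{CY}. Our results stop short of determining $f(n,q)$. We do not know whether the constant $1$ is attained when $n\ge3$, or whether the loss in Theorem \ref{th:lower} is necessary. We also do not know whether the exponent $n-2^{1-n}$ is attained over all non-prime fields.

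To prove Theorem \ref{th:upper}, we trap the lines in varieties of dimension $n-1,n-2,\dots,1$. Interpolation alone loses a factor of order $n^2$ at each step. If all the varieties were flats, a variance computation would remove this loss. For general varieties we replace that computation by the Hodge index theorem. A curved variety may still cause a loss, which we measure by an invariant $\theta$ built from its canonical class. The main point, Lemma \ref{lem:main}, is that this loss is offset by a gain at the preceding step. The proof is in Section \ref{sec:nikodym}, and Theorem \ref{th:lower} is proved in Section \ref{sec:construction}.

\section{Kakeya sets in three dimensions}\label{sec:kakeya}

\subsection{Preliminary lemmas}

Let $A=\F_q[x,y,z]$, and let $\Pi=PG(2,q)$ be the set of directions. Write $I_\ell$ for the ideal of a line $\ell$, and $I_v$ for the ideal of the line through the origin with direction $v$. In this section $q$ is fixed and $r$ is an integer tending to infinity.

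The degree $j$ part of $A/I_v^r$ has dimension $c(j)=\min\{\binom{j+2}2,\binom{r+1}2\}$. For $\Gamma\subseteq\Pi$, let $h_\Gamma(j)$ be the dimension of the degree $j$ part of $A/\bigcap_{v\in\Gamma}I_v^r$. This is the number of conditions imposed on forms of degree $j$ by vanishing to order $r$ on $\Gamma$. Define
\[
D(\Gamma)=\dim\operatorname{coker}\Big(A\to\bigoplus_{v\in\Gamma}A/I_v^r\Big)=\sum_{j\ge0}\big(|\Gamma|c(j)-h_\Gamma(j)\big).
\]
The cokernel is supported at the origin, so the sum is finite. Its terms are nonnegative. For fixed $s\ge1$,
\begin{equation}\label{eq:sums}
\sum_{j\le sr}c(j)=\Big(\frac s2-\frac13+o(1)\Big)r^3,\qquad \sum_{j\le sr}\binom{j+2}2=\Big(\frac{s^3}6+o(1)\Big)r^3.
\end{equation}

\begin{lemma}\label{lem:semi}
Let $L$ consist of one line in each direction, and let $\Gamma_p$ be the set of directions of the lines of $L$ through $p$. Then $\sum_{p\in\F_q^3} D(\Gamma_p)\le D(\Pi)$.
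\end{lemma}

\begin{proof}
Let $M$ be the cokernel of $A\to\bigoplus_{\ell\in L}A/I_\ell^r$. It is supported at the intersection points of the lines, and its localization at $p$ has dimension $D(\Gamma_p)$. So $\dim M=\sum_pD(\Gamma_p)$.

For large $d$, the module $M$ is spanned by tuples of polynomials of degree at most $d$. These tuples give a subspace of $\bigoplus_\ell A/I_\ell^r$ of dimension $|\Pi|\sum_{j\le d}c(j)$. The top homogeneous part of an element of $\bigcap_\ell I_\ell^r$ lies in $\bigcap_v I_v^r$. Hence the image of $A_{\le d}$ in this subspace has dimension at least $\sum_{j\le d}h_\Pi(j)$. Subtracting gives $\dim M\le D(\Pi)$.
\end{proof}

\begin{lemma}\label{lem:local}
If $|\Gamma|=m\ge1$, then $3D(\Gamma)\ge(\frac74m-3-o(1))r^3$.
\end{lemma}

\begin{proof}
Keep the terms with $j\le r\sqrt m$ and use $h_\Gamma(j)\le\binom{j+2}2$. By \eqref{eq:sums}, $3D(\Gamma)\ge(m^{3/2}-m-o(1))r^3$. This suffices for $m=1,2,4$, and by convexity for $m>4$.

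Let $m=3$. The rank $h_\Gamma(j)$ is largest for non-collinear triples, so we may assume that $\Gamma$ consists of the coordinate points. For $3r/2\le j\le2r$, there are $\binom{2j-3r+2}2$ monomials of degree $j$ with all exponents at most $j-r$. Each vanishes to order $r$ on $\Gamma$. Keeping the terms with $j\le 2r$, we obtain
\[
\frac{D(\Gamma)}{r^3}\ge 2-\frac43+\int_{3/2}^2\frac{(2s-3)^2}2\,ds-o(1)=\frac34-o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:global}
$3D(\Pi)\le(q^3+\frac12q^2+2q+\frac12+o(1))r^3$.
\end{lemma}

\begin{proof}
A nonzero polynomial of degree less than $rq$ cannot vanish to order $r$ on all of $\F_q^2$ \cite{DKSS}. So $h_\Pi(j)=\binom{j+2}2$ for $j<rq$, and $h_\Pi(j)\ge(rq)^2/2$ for $j\ge rq$.

We claim that $h_\Pi(j)=|\Pi|\binom{r+1}2$ when $j\ge r(q+1)+|\Pi|$. Take $v\in\Pi$, say with $z(v)\ne0$. The forms $X=x^qz-xz^q$ and $Y=y^qz-yz^q$ vanish on $\Pi$ and give local coordinates at $v$. Let $G$ be a product of $|\Pi|-1$ linear forms that vanishes on $\Pi\setminus\{v\}$ but not at $v$. For $a+b<r$, multiply $GX^aY^b$ by a power of $z$ to make its degree $j$. The result has leading term proportional to $X^aY^b$ at $v$, and has order greater than $a+b$ at the other points of $\Pi$. As $v,a,b$ vary, the jets of these forms are a triangular system. This proves the claim.

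The terms with $j\ge rq$ therefore contribute at most $(\frac{q+1}2+o(1))r^3$. By \eqref{eq:sums},
\[
\frac{D(\Pi)}{r^3}\le(q^2+q+1)\Big(\frac q2-\frac13\Big)-\frac{q^3}6+\frac{q+1}2+o(1),
\]
which is the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:kakeya}}

Choose one line in $K$ in each direction. Then $\sum_p|\Gamma_p|=q(q^2+q+1)$, and $\Gamma_p$ is nonempty for at most $|K|$ points $p$. Combining the three lemmas and letting $r\to\infty$ gives
\[
\tfrac74(q^3+q^2+q)-3|K|\le q^3+\tfrac12q^2+2q+\tfrac12 .
\]
Rearranging proves the theorem. \qed

\section{Nikodym sets in every dimension}\label{sec:nikodym}

In this section $S\subseteq\F_q^n$ is $\lambda$-exposed and $\N=\F_q^n\setminus S$. For each $x\in S$, fix a line $\ell_x\ni x$ with $|\ell_x\cap S|\le\lambda$. Put
\[
\tau=\lambda/q,\qquad\delta_k=\tau^{2^{1-k}},\qquad\text{so that}\quad \delta_1=\tau,\quad\delta_{k-1}=\delta_k^2.
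\]
We work over the algebraic closure $\kk$ of $\F_q$, and regard the $\ell_x$ as lines over $\kk$. All varieties are irreducible. For a variety $V\subseteq\kk^n$ of dimension $k\ge1$ and degree $\Delta$, let
\[
m(V)=|\{x\in S:\ell_x\subseteq V\}|,\qquad\delta(V)=\frac{m(V)}{\Delta q^k}.
\]
Our goal is to prove $\delta(\kk^n)\le(1+o(1))\delta_n$.

Section \ref{sec:cut} proves this up to a constant factor. Sections \ref{sec:inv} and \ref{sec:div} develop the tools that remove the constant, and Section \ref{sec:proof} finishes the proof.

\subsection{Interpolation on a variety}\label{sec:cut}

Let $A_V$ be the coordinate ring of $V$. Let $\varphi(d)$ be the dimension of the image in $A_V$ of the polynomials of degree at most $d$. For a point $x$ with maximal ideal $\mathfrak m_x$, let $j_x(r)=\dim A_V/\mathfrak m_x^rA_V$. We use four facts.

\begin{enumerate}
\item[(a)] $\varphi(d)\le\Delta\binom{d+k}k$. This is Chardin's bound \cite{Chardin}.

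\item[(b)] $\varphi(d)/\binom{d+n}n$ is nonincreasing in $d$. To see this, note that $\varphi(d)$ counts the standard monomials of degree $d$ for the homogenized ideal, and that standard monomials are closed under division. Count pairs consisting of a standard monomial of degree $d+1$ and a variable, weighted by the exponent of that variable. This gives $(d+1)\varphi(d+1)\le(d+n+1)\varphi(d)$.

\item[(c)] $j_x(r)\ge\binom{r+k-1}k\ge r^k/k!$ for $x\in V$. Indeed, by Noether normalization the associated graded ring at $x$ contains a polynomial ring in $k$ linear forms.

\item[(d)] $\sum_{x\in\F_q^n}j_x(r)\le\varphi((r+n)q-1)$. Put $X_i=x_i^q-x_i$. By the Chinese remainder theorem, the left side is the dimension of $A_V/(X_1,\dots,X_n)^r$. This quotient is spanned by the products $x^\alpha X^\beta$ with all $\alpha_i<q$ and $|\beta|<r$.
\end{enumerate}
Letting $r\to\infty$ in (a), (c) and (d) shows that $|V\cap\F_q^n|\le\Delta q^k$. In particular $\delta(V)\le1$.

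\begin{lemma}\label{lem:cut}
If $\delta(V)\ge4n\tau$, then some polynomial of degree at most $5n^2q/\delta(V)$ vanishes on every $\ell_x\subseteq V$, but not on all of $V$.
\end{lemma}

\begin{proof}
Let $r=\lceil4n^2/\delta(V)\rceil\le5n^2/\delta(V)$, and put $d=r(q-\lambda)-1$ and $d'=(r+n)q-1$. By (b),
\[
\frac{\varphi(d)}{\varphi(d')}\ge\Big(\frac{r(1-\tau)}{r+n}\Big)^n\ge1-n\tau-\frac{n^2}r\ge1-\frac{\delta(V)}2 .
\]
By (a), $\varphi(d')\le\Delta(r+2n)^kq^k/k!<2\Delta r^kq^k/k!$. Hence $\varphi(d')-\varphi(d)<m(V)r^k/k!$. Now (c) and (d) give
\[
\sum_{x\in\N}j_x(r)\le\varphi(d')-m(V)\frac{r^k}{k!}<\varphi(d).
\]
So some nonzero $P\in A_V$ of degree at most $d$ lies in $\mathfrak m_x^rA_V$ for every $x\in\N$. On a line $\ell_x\subseteq V$ it has at least $r(q-\lambda)>d$ zeros, counted with multiplicity. It therefore vanishes on that line.
\end{proof}

\begin{proposition}\label{prop:crude}
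Every variety $V\subseteq\kk^n$ of dimension $k\ge1$ satisfies $\delta(V)\le5n^2\delta_k$.
\end{proposition}

\begin{proof}
If $k=1$ and $m(V)>0$, then $V$ is one of the chosen lines, and $\delta(V)\le\tau$. For $k\ge2$ we may assume that $\delta(V)\ge4n\tau$. The polynomial from Lemma \ref{lem:cut} cuts $V$ in components $W$ of dimension $k-1$. By B\'ezout's theorem their total degree is at most $5n^2\Delta q/\delta(V)$. By induction,
\[
\delta(V)\Delta q^k\le\sum_Wm(W)\le5n^2\delta_k^2q^{k-1}\cdot\frac{5n^2\Delta q}{\delta(V)}.\qedhere
\]
\end{proof}

\subsection{Two invariants of a variety}\label{sec:inv}

Let $\mathbf P$ be the blow-up of $\mathbb P^n$ at the $q^n$ points of $\F_q^n$. Let $H$ be the hyperplane class, and let $E_x$ be the exceptional divisor over $x$. Write $E=\sum_xE_x$ and $E_\N=\sum_{x\in\N}E_x$. The homogenizations of $X_1,\dots,X_n$ generate the ideal sheaf of $\F_q^n$ in $\mathbb P^n$. So $qH-E$ is base point free, and
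\[
B_e=(q+e)H-E
\]
is very ample for each integer $e\ge1$. We will need only $e=1$ and $e=q$.

Let $\widetilde V$ be the normalization of the strict transform in $\mathbf P$ of the closure of $V$. We use the same letters for divisors and their pullbacks. On $\widetilde V$ we have
\[
H^k=\Delta,\qquad H\cdot E_x=0,\qquad E_x\cdot E_y=0\ \ (x\ne y),\qquad E_x\cdot B_e^{k-1}=\mult_xV;
\]
see \cite[\S4.3]{Fulton} for the last identity. From $(qH-E)^k\ge0$ we get $\sum_x\mult_xV\le\Delta q^k$.

Let $K_{\widetilde V}$ be the canonical class of $\widetilde V$, and define
\[
R_V=K_{\widetilde V}+(k+1)H-(k-1)E,
\]
\[
\theta_e(V)=\frac{R_V\cdot B_e^{k-1}}{\Delta(q+e)^k},\qquad
\eta_e(V)=1-\frac{\sum_{x\in\N}\mult_xV}{\Delta(q+e)^k}.
\]
Since $K_{\mathbf P}=-(n+1)H+(n-1)E$, we have $\theta_e(\kk^n)=0$.

Suppose that a prime divisor $W'$, on $\widetilde V$ or on a birational model above it, lies over a variety $W\subseteq V$ of dimension $k-1$. We call $W'$ \emph{separable} if the finite extension $\kk(W')/\kk(W)$ is separable.

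\begin{lemma}\label{lem:eff}
Let $Y\to\widetilde V$ be a birational morphism, with $Y$ normal and projective. Then $K_Y+(k+1)H-(k-1)E$ is linearly equivalent to an effective divisor that contains every inseparable $W'$.
\end{lemma}

\begin{proof}
Since $\kk$ is perfect, we can order the coordinates so that $\omega=dx_1\wedge\dots\wedge dx_k$ is nonzero on $V$. Represent $H$ by the hyperplane at infinity. We show that $\operatorname{div}\omega+(k+1)H-(k-1)E$ is effective.

Let $C$ be a prime divisor of $Y$, with local equation $t$ at its generic point. If $k$ functions all have order at least $j\in\mathbb Z$ along $C$, then the wedge of their differentials has order at least $kj-1$. This holds because $d(t^jg)=t^j(dg+jg\,dt/t)$. There are three cases.
\begin{itemize}
\item If $C$ has coefficient $j\ge1$ in $E_p$, apply this to the functions $x_i-p_i$. Then $\omega$ has order at least $kj-1\ge(k-1)j$.
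\item If $C$ has coefficient $j\ge1$ in $H$, apply it to the $x_i$. Then $\omega$ has order at least $-kj-1\ge-(k+1)j$.
\item Otherwise $\omega$ is regular along $C$.
\end{itemize}

Finally, suppose that $\omega$ does not vanish along $W'$. Then the $dx_i$ span $\Omega_Y$ at the generic point of $W'$, so they span $\Omega_{\kk(W')/\kk}$. Thus $\Omega_{\kk(W')/\kk(W)}=0$, and $W'$ is separable.
\end{proof}

Write $\sigma(V)=\theta_q(V)$. We will use the bounds
\begin{equation}\label{eq:basic}
\theta_e(V)\ge0,\qquad\delta(V)\le\eta_e(V)\le1,\qquad R_V\cdot H^{k-1}\le2^k\sigma(V)\Delta q .
\end{equation}
The first follows from Lemma \ref{lem:eff}. So does the third, since $B_q-qH$ is nef. The second holds because $\sum_{x\in\N}\mult_xV\le\Delta q^k-m(V)$.

\subsection{An inequality for divisors}\label{sec:div}

In this subsection $k\ge2$, $B=B_e$ and $h=(q+e)H$. Thus $h^k=\Delta(q+e)^k$ on $\widetilde V$. We first collect the facts that we need from the theory of surfaces. They hold in every characteristic.

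\begin{lemma}\label{lem:form}
There are a normal projective variety $Y$, a birational morphism $Y\to\widetilde V$, and a symmetric bilinear form on the Weil divisor classes of $Y$, with the following properties.
\begin{enumerate}
\item[(i)] If $D$ is Cartier, then $\ip D{D'}=D\cdot D'\cdot B^{k-2}/h^k$. Distinct prime divisors pair nonnegatively.
\item[(ii)] The form is negative semidefinite on the orthogonal complement of $h$.
\item[(iii)] If $C$ is a prime divisor with $\ip CC<0$, then $\ip{K_Y+kB}C\ge0$.
\item[(iv)] If $W'$ is a separable prime divisor of degree $d$ over $W$, then
\[
h^k\ip{K_Y+W'}{W'}\ge d\,K_{\widetilde W}\cdot B^{k-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The normal variety $\widetilde V$ has finitely many singular scheme points of codimension two. The local ring at each of them has a minimal resolution, and the canonical class has nonnegative degree on every exceptional curve of that resolution; see \cite{Lipman} and \cite[\S2.2]{Kollar}. The resolution is the blow-up of an ideal primary to the maximal ideal. Extend these ideals to $\widetilde V$, blow up their product, and normalize to obtain $Y$. Then $Y$ is smooth outside the preimage of a closed subset of $\widetilde V$ of dimension at most $k-3$.

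Adjoin to $\kk$ the coefficients of $k-2$ generic members of the linear system $|B|$ on $\mathbf P$, and call the resulting field $F$. Let $\Sigma\subseteq Y_F$ be the intersection of these members. It is the generic fibre, over the space of coefficients, of an incidence variety which is a product of projective bundles over $Y$. It also avoids the singular locus of $Y$. So $\Sigma$ is a regular integral projective surface over $F$, and $K_\Sigma=(K_Y+(k-2)B)|_\Sigma$. The same description shows that a prime divisor $C$ of $Y$ cuts out either the empty set or an integral curve $\gamma$. Distinct prime divisors give distinct curves.

Define $\ip D{D'}=(D|_\Sigma\cdot D'|_\Sigma)/h^k$. Then (i) is clear, and (ii) is the Hodge index theorem on $\Sigma$, since $\ip hh=1$.

For (iii), suppose first that $B\cdot\gamma>0$. This degree is a multiple of the degree over $F$ of the field $H^0(\mathcal O_\gamma)$. By adjunction,
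\[
(K_\Sigma+\gamma)\cdot\gamma=-2\chi(\mathcal O_\gamma)\ge-2\dim_FH^0(\mathcal O_\gamma)\ge-2B\cdot\gamma .
\]
Since $\gamma^2<0$, we get $(K_Y+kB)\cdot\gamma>0$. If instead $B\cdot\gamma=0$, then $C$ is exceptional over a point of codimension two. In that case $K_Y\cdot\gamma\ge0$ by minimality.

For (iv), let $\gamma$ be the curve cut out by $W'$, and let $U$ be the normalization of $W'$. The generic curve section $\gamma'$ of $U$ is the normalization of $\gamma$. Hence
\[
(K_U+(k-2)B)\cdot B^{k-2}=-2\chi(\mathcal O_{\gamma'})\le-2\chi(\mathcal O_\gamma)=(K_\Sigma+\gamma)\cdot\gamma .
\]
This says that $K_U\cdot B^{k-2}\le h^k\ip{K_Y+W'}{W'}$. The morphism $U\to\widetilde W$ is generically finite and separable of degree $d$, so its ramification divisor is effective. Therefore $K_U\cdot B^{k-2}\ge d\,K_{\widetilde W}\cdot B^{k-2}$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $\W$ be a finite nonempty set of varieties of dimension $k-1$ in $V$. Suppose that over each $W\in\W$ there is a separable prime divisor $W'$ of $\widetilde V$, of degree $d_W$ over $W$. Put
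\[
a=\frac{\sum_Wd_W\deg W}{(q+e)\Delta},\qquad\theta=\theta_e(V),\qquad\eta=\eta_e(V),\qquad\nu=k+2^k\sigma(V).
\]
Let $\bar\theta$ and $\bar\eta$ be the averages of $\theta_e(W)$ and $\eta_e(W)$ with weights $d_W\deg W$. Then, for $0<t\le1$,
\[
\bar\theta+(1-t)a\eta\ \le\ 1+\theta+\eta+(2a+\nu)\bar\eta+\frac{\nu(\theta+k)}{2ta}.
\]
\end{lemma}

In the main application the last three terms are negligible, and the inequality reads $\bar\theta+a\eta\le(1+o(1))(1+\theta)$. When $V=\kk^n$ and $\W$ consists of hyperplanes, this is the variance bound for hyperplanes that nearly avoid $S$.

\begin{proof}
Work on the variety $Y$ from Lemma \ref{lem:form}, replacing each $W'$ by its strict transform. Put
\[
Z=\sum_W W',\qquad R=K_Y+(k+1)H-(k-1)E,\qquad D=h-E_\N,\qquad\beta=\ip BB.
\]
The intersection numbers in Section \ref{sec:inv} and the projection formula give
\begin{gather*}
\ip hh=\ip Bh=\ip Dh=1,\qquad 0\le\beta\le\ip DD=\eta,\qquad\ip RB=\theta,\\
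\ip Zh=a,\qquad0\le\ip ZB\le\ip ZD=a\bar\eta,\qquad\ip ZE=a-\ip ZB .
\end{gather*}

\emph{Step 1: the index theorem.} The class $Z-aD$ is orthogonal to $h$, so its square is at most zero. That is,
\begin{equation}\label{eq:y}
y:=2a^2\bar\eta-\ip ZZ\ \ge\ a^2\eta .
\end{equation}

\emph{Step 2: adjunction.} Since $R_W=K_{\widetilde W}+kH-(k-2)E$, Lemma \ref{lem:form}(iv) gives
\[
\theta_e(W)\ip{W'}h\le\ip{R+W'+E-H}{W'}.
\]
Sum over $W$, and use the fact that distinct $W'$ pair nonnegatively. This yields
\begin{equation}\label{eq:adj}
a\bar\theta\le\ip RZ+\ip ZZ+a .
\end{equation}

\emph{Step 3: bounding $\ip RZ$.} Let
\[
M=R+(k-1)E+kB=K_Y+(k+1)H+kB.
\]
By Lemma \ref{lem:eff}, the class $M$ is effective. It pairs nonnegatively with every prime divisor $C$: use effectivity if $\ip CC\ge0$, and Lemma \ref{lem:form}(iii) otherwise. Hence $\ip MM\ge0$. Also, by \eqref{eq:basic},
\[
\mu:=\ip MB=\theta+k-1+\beta\le\theta+k,\qquad0\le\nu_0:=\ip Mh=\ip Rh+k\le\nu .
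\]
The classes $Z_0=Z-aB$ and $M_0=M-\nu_0B$ are orthogonal to $h$. Expanding their squares gives
\[
-\ip{Z_0}{Z_0}\le y,\qquad-\ip{M_0}{M_0}\le2\nu_0\mu .
\]
By Lemma \ref{lem:form}(ii) and the Cauchy--Schwarz inequality,
\[
\ip MZ=a\mu+\nu_0\ip B{Z_0}+\ip{M_0}{Z_0}\le a\mu+\nu a\bar\eta+\sqrt{2\nu\mu y}.
\]
Now $\ip RZ=\ip MZ-(k-1)a-\ip BZ$, and $\sqrt{2\nu\mu y}\le ty+\nu\mu/(2t)$. Therefore
\[
\ip RZ\le a(\theta+\eta)+\nu a\bar\eta+ty+\frac{\nu(\theta+k)}{2t}.
\]
Substitute this and $\ip ZZ=2a^2\bar\eta-y$ into \eqref{eq:adj}. Applying \eqref{eq:y} and dividing by $a$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}\label{sec:proof}

Call a variety $V$ of dimension $k$ \emph{tame} if $\sigma(V)\le\delta_k^{-2/3}$. The space $\kk^n$ is tame and has $\theta_1=0$. So Theorem \ref{th:upper} follows from part (B) of the next proposition, with $k=n$ and $c=1$.

\begin{proposition}\label{prop:ind}
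Let $1\le k\le n$ and $c,\varepsilon\in(0,1]$. There are $C,\tau_0>0$, depending only on $n,k,c,\varepsilon$, with the following property. If $\tau<\tau_0$, and $V$ is tame of dimension $k$ with $\delta(V)\ge c\delta_k$, then
\[
\textup{(A)}\quad\eta_1(V)\le C\delta_k\big(1+\theta_1(V)\big),\qquad\qquad
\textup{(B)}\quad\delta(V)\le(1+\varepsilon)\,\delta_k\big(1+\tfrac12\theta_1(V)\big).
\]
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=1$, then $V$ is one of the chosen lines. Thus $\delta(V)\le\tau$ and $\eta_1(V)\le(\lambda+1)/(q+1)\le2\tau$.

Let $k\ge2$. Write $\delta=\delta_k$, and put $\varepsilon'=\varepsilon/10$ and $c'=\varepsilon'c^2/(5n^2)$. Asymptotic notation refers to $\tau\to0$, with constants depending on $n,c,\varepsilon$. Note that $\tau\to0$ forces $q\to\infty$. Since $\tau\le\delta^2$, Lemma \ref{lem:cut} applies to $V$. Let $P$ be the polynomial it provides.

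For each component $W$ of $V\cap\{P=0\}$, choose a prime divisor $W'$ of $\widetilde V$ over $W$, and let $d_W$ be its degree over $W$. Give $W$ the \emph{weight} $d_W\deg W/(q\Delta)$. Every $W'$ lies in the zero divisor of $P$ on $\widetilde V$, so the total weight is at most $5n^2/(c\delta)$.

We have $\sum_Wm(W)\ge m(V)\ge c\delta\Delta q^k$. By Proposition \ref{prop:crude}, a family of components of weight $w$ contributes at most
\begin{equation}\label{eq:weight}
5n^2\delta^2w\Delta q^k=O(\delta w)\,m(V)
\end{equation}
to this sum. We discard three families.

\begin{enumerate}
\item Discard the components with $\delta(W)<c'\delta^2$. Together they contribute at most $c'\delta^2\Delta q^k\cdot5n^2/(c\delta)\le\varepsilon'm(V)$.

\item Discard those for which $W'$ is inseparable. By Lemma \ref{lem:eff} and \eqref{eq:basic}, their weight is at most $2^k\sigma(V)=O(\delta^{-2/3})$. By \eqref{eq:weight} they contribute $o(m(V))$.

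\item The components that remain contribute at least $m(V)/2$, so their weight is $\Theta(1/\delta)$. Apply Lemma \ref{lem:main} to them with $e=q$ and $t=1$. Here $a=\Theta(1/\delta)$ and $\theta,\nu=O(\delta^{-2/3})$, so the weighted average of $\sigma(W)$ is $O(1/\delta)$. A component that is not tame has $\sigma(W)>\delta^{-4/3}$. By Markov's inequality, such components have weight $O(\delta^{-2/3})$ and contribute $o(m(V))$. Discard them as well.
\end{enumerate}

Let $\W$ be the family that is left. Then
\begin{equation}\label{eq:left}
\sum_{W\in\W}m(W)\ge(1-2\varepsilon')m(V),
\end{equation}
and the induction hypothesis, with parameters $c'$ and $\varepsilon'$, applies to every $W\in\W$.

Now apply Lemma \ref{lem:main} to $\W$ with $e=1$ and $t=\delta^{1/6}$, and adopt its notation. Again $a=\Theta(1/\delta)$ and $\nu=O(\delta^{-2/3})$. Averaging (A) over $\W$ gives $\bar\eta=O(\delta^2(1+\bar\theta))$. The three error terms in the lemma therefore satisfy
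\[
\eta=O(\delta)\,a\eta,\qquad(2a+\nu)\bar\eta=O(\delta)(1+\bar\theta),\qquad\frac{\nu(\theta+k)}{2ta}=O(\delta^{1/6})(1+\theta).
\]
It follows that
\begin{equation}\label{eq:key}
\bar\theta+a\eta\le(1+o(1))(1+\theta).
\end{equation}
Since $\bar\theta\ge0$ and $a=\Theta(1/\delta)$, this proves (A) for $V$.

For (B), insert the inductive bound (B) into \eqref{eq:left}, and use $d_W\ge1$. We get
\[
(1-2\varepsilon')\,\delta(V)\le(1+\varepsilon')(1+1/q)\,\delta^2a\,(1+\bar\theta/2).
\]
Multiply this by the inequality $\delta(V)\le\eta$ from \eqref{eq:basic}. By the inequality of arithmetic and geometric means and \eqref{eq:key},
\[
a\eta\,(1+\bar\theta/2)\le\Big(\frac{1+a\eta+\bar\theta}2\Big)^2\le(1+o(1))(1+\theta/2)^2 .
\]
Hence
\[
\delta(V)^2\le(1+o(1))\,\frac{1+\varepsilon'}{1-2\varepsilon'}\,\delta^2(1+\theta/2)^2,
\]
which gives (B) once $\tau$ is small enough.
\end{proof}

\section{A construction over prime fields}\label{sec:construction}

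We now prove Theorem \ref{th:lower}. The use of the trace form comes from \cite{Poh}, which builds on \cite{HPVZ}, and the digit scheme is credited in the introduction. We make two changes.

First, we impose the trace and norm conditions only approximately, so that the loss depends on $\tau$ and not on $q$. Second, we take the number field from a class field tower in which $q$ splits. Such towers have been used in recent work on unit distances; see the discussion in \cite{Poh}.

\subsection{A family of number fields}

We need the following form of the Golod--Shafarevich criterion \cite{Schoof,TV}. Let $T$ be a finite set of places of a number field that contains the archimedean places. Suppose that the $T$-class group has $2$-rank at least $2+2\sqrt{|T|+1}$. Then the maximal unramified pro-$2$ extension in which every place of $T$ splits completely is infinite.

\begin{lemma}\label{lem:fields}
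There are absolute constants $\rho$ and $q_0$ with the following property. For every prime $q>q_0$ and every power of two $m\ge2$, there is a totally real field of degree $m$ and discriminant at most $\rho^{2m}$ in which $q$ splits completely.
\end{lemma}

\begin{proof}
Fix coprime integers $b_1,b_2$, each a product of twelve distinct primes congruent to $1$ modulo $4$. If $q\nmid2b_1b_2$, then $q$ splits in $\mathbb Q(\sqrt b)$ for some $b\in\{b_1,b_2,b_1b_2\}$. By genus theory, the class group of this field has $2$-rank at least $10$.

Let $T$ consist of the two real places and the two primes over $q$. The $T$-class group has $2$-rank at least $8>2+2\sqrt5$, so the criterion applies. An infinite pro-$2$ group has open subgroups of every $2$-power index. The corresponding field of degree $m$ over $\mathbb Q$ is totally real, has discriminant $b^{m/2}$, and is completely split at $q$.
\end{proof}

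\subsection{Proof of Theorem \ref{th:lower}}

If $q\le q_0$, take $S$ to be a single point and enlarge $C$. Otherwise, choose a power of two $m\ge2$ with $m=\Theta(\sqrt{\log(1/\tau)})$. Let $\mathcal O$ be the ring of integers of the field from Lemma \ref{lem:fields}. Let $\mathfrak q$ be a prime over $q$, so that $\mathcal O/\mathfrak q=\F_q$.

Put $\|z\|^2=\Tr(z^2)$, and let $\fb(s)$ be the set of $z\in\mathcal O$ whose conjugates all lie in $[-s,s]$. Let $T=q^{1/m}$. Bounding the norm from below gives two facts:
\begin{itemize}
\item a nonzero $z\in\mathcal O$ has $\|z\|\ge\sqrt m$, and has a conjugate of absolute value at least $1$;
\item a nonzero $z\in\mathfrak q$ has a conjugate of absolute value at least $T$.
\end{itemize}
Moreover, for every $s>0$,
\begin{equation}\label{eq:box}
(s/\rho)^m\le|\fb(s)|\le(2s+1)^m .
\end{equation}
For the lower bound, some translate of $[0,s]^m$ contains at least $(s/\rho)^m$ lattice points, and we subtract one of these from all of them. For the upper bound, a half-open unit cube contains at most one lattice point.

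\emph{The digits.} Put $\vartheta=\tau^{1/m}$ and $c=1/(100n)$, and define
\[
t_i=T\vartheta^{2^{1-i}},\qquad Q_i=\vartheta^{-2^{-i}},\qquad D_i=\lfloor t_i\rfloor .
\]
Then $t_1=\lambda^{1/m}\ge1$, $t_{i+1}=t_iQ_i$ and $t_{i+1}Q_i=T$. Also $D_i\ge t_i/2$.

Consider strings $(a_0,\dots,a_{n-1})$ with $a_0\in\fb(ct_1)$ and $a_i\in\fb(cQ_i)$ for $i\ge1$. Put
\[
y_i=a_0+D_1a_1+\dots+D_ia_i\in\fb(t_{i+1}/100).
\]
In particular $y_{i-1}\in\fb(D_i/50)$, so $y_i$ determines $a_i$ and $y_{i-1}$. Since $t_n\le T$, the residue of $y_{n-1}$ modulo $\mathfrak q$ determines the whole string.

\emph{The set.} Classify the strings by the integers $\lfloor4\|y_i\|^2/D_i^2\rfloor$ for $1\le i\le n-1$. Let $A$ be the set of values $y_{n-1}$ coming from a largest class. For $1\le i\le n-1$, classify the elements $u\in\fb(T/4)$ by $\lfloor4\Tr(u)/D_i\rfloor$, and let $U_i$ be a largest class. Each of these integers takes at most $6m/\vartheta$ values, because $Q_i^2\le1/\vartheta$.

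Let $S$ be the reduction of $U_1\times\dots\times U_{n-1}\times A$ modulo $\mathfrak q$. Reduction is injective on each factor. By \eqref{eq:box} and the identity $t_n^m=q\tau^{2^{1-n}}$,
\[
|S|\ge q^n\tau^{2^{1-n}}\exp\Big(-O_n\Big(m+\frac{\log(1/\tau)}m\Big)\Big),
\]
which is the required size.

\emph{The lines.} Through the point $(u_1,\dots,u_{n-1},y_{n-1})$ of $S$, take the line with direction $(a_1,\dots,a_{n-1},1)$. Consider any point of $S$ on this line, and mark its data with primes. We show by descending induction that $a_i'=a_i$ for $n-1\ge i\ge1$.

Suppose that the digits above $i$ agree. Then $y'_{n-1}-y_{n-1}=y_i'-y_i$, and so
\[
u_i'-u_i-(y_i'-y_i)a_i\in\mathfrak q .
\]
The conjugates of this element have absolute value at most $T/2+t_{i+1}Q_i/50<T$, so it is zero. By the choice of $U_i$, we get $|\Tr((y_i'-y_i)a_i)|<D_i/4$. Now $y_i-D_ia_i=y_{i-1}$, so the choice of $A$ gives
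\[
\|y_i'-D_ia_i\|^2-\|y_{i-1}\|^2=\|y_i'\|^2-\|y_i\|^2-2D_i\Tr\big((y_i'-y_i)a_i\big)<\tfrac34D_i^2 .
\]
Both $y_{i-1}$ and $y'_{i-1}$ have length at most $D_i\sqrt m/50$. Therefore
\[
D_i\|a_i'-a_i\|\le\|y_i'-D_ia_i\|+\|y'_{i-1}\|\le D_i\sqrt m\,\Big(\sqrt{\tfrac34+\tfrac1{2500}}+\tfrac1{50}\Big)<D_i\sqrt m ,
\]
which forces $a_i'=a_i$.

Only $a_0'$ is left free, and a point on the line is determined by its last coordinate. So the line contains at most $|\fb(ct_1)|$ points of $S$. This number is $1$ if $ct_1<1$. Otherwise it is at most $(3ct_1)^m\le\lambda$, by \eqref{eq:box}. Hence $S$ is $\lambda$-exposed.

Finally, let $x\notin S$. Since $S$ is a Cartesian product, some coordinate of $x$ lies outside the corresponding factor. The line through $x$ parallel to any other coordinate axis then misses $S$. So when $\lambda=1$, the complement of $S$ is a Nikodym set. \qed

\end{document}
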